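\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Id}{I_{\rm den}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\MMSE}{\mathrm{MMSE}}

\title{A replica formula for rank-one matrix estimation\\ that holds for every prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The replica symmetric formula gives the mutual information of symmetric rank-one matrix estimation as the minimum of an averaged potential. Existing proofs require a signal with independent components of finite variance, or a bounded signal whose law has a symmetry or a concentration property. We show that all these hypotheses can be dropped if the potential is minimised \emph{before} it is averaged over the signal. For every probability distribution on $\R^n$, the mutual information $I$ and the resulting formula $\cJ$ satisfy
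$$\cJ-C(1+\sqrt I)\le I\le \cJ+C\ln(2+\cJ)$$
with an absolute constant $C$. Both error terms are of optimal order. The formula also approximates the free energy signal by signal, and it extends to tensors of even order. As applications we obtain the limiting mutual information for all stationary ergodic signals of finite variance, and for power-law signals of infinite variance, where the mean field becomes a stable random variable.
\end{abstract}

\tableofcontents

\section{Introduction}

The replica method predicts that the mutual information of many high-dimensional inference problems is the value of a low-dimensional variational problem. The interpolation method of Guerra and Toninelli \cite{GT} and its descendants have turned many such predictions into theorems. The basic example is the estimation of a rank-one symmetric matrix in Gaussian noise. There the formula says that the observed matrix can be traded for a noisy observation of the signal vector itself, whose signal-to-noise ratio, the \emph{mean field}, minimises an explicit potential.

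For signals with i.i.d.\ components this is well understood. After the works \cite{KM,DAM,KXZ,XXT}, Lelarge and Miolane \cite{LM} proved the formula for all priors of finite variance. Barbier and Macris \cite[Theorem 1]{BM} obtained it for bounded priors by adaptive interpolation. El Alaoui and Krzakala \cite{EK} gave a short proof for bounded priors, with an error $O(\sqrt n\ln n)$ on the total information. The correction of order one is known in part of the phase diagram \cite{EKJ}. Sparse priors of density $n^{-\beta}$, $\beta<1/6$, are treated in \cite{BMR}.

Less is known without independence. Reeves \cite{Reeves} and Chen, Mourrat and Xia \cite{CMX} allow dependent bounded signals under a concentration hypothesis on the free energy. Yang, Wee and Fan \cite{YWF} give a non-asymptotic result for priors that come from the Haar measure of a compact group, with an error governed by the size and the metric entropy of the set of overlaps. These works also cover models of higher rank, which we do not consider. In all of them one deterministic mean field serves all typical signals. Some such restriction is unavoidable, because the classical formula is false for general priors.

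In this paper we prove a formula that needs no hypothesis on the prior. The only change is that the mean field is allowed to depend on the signal. The components may be dependent and may have no moments, and the prior and the noise level may vary arbitrarily with the dimension. The error is controlled by the mutual information alone. The relative error therefore vanishes whenever the information diverges, however slowly.

The upper bound applies the interpolation bound of \cite{KM,KXZ} to each group of signals sharing a mean field. The new point is that naming the group costs only a logarithm, even for heavy-tailed priors. For the lower bound we sort configurations by their overlap with the signal, an idea taken from \cite{EK} and also used in \cite{YWF}. Those proofs treat each overlap separately and end with a union bound. We treat all overlaps in a single Gaussian comparison of Kahane's type \cite{Kahane}, in which the overlap serves as the time of one Brownian observation. (A Brownian description of the mean field already appears in \cite[Appendix E]{BM}.) The posterior mean is a martingale in this time. Combining this fact with the rotation argument of Maurey and Pisier \cite{Pisier} controls all the fluctuations at once, with no logarithmic loss.

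Section \ref{sec:main} states and proves the main result, Theorem \ref{thm:main}. Section \ref{sec:tensor} treats tensors of even order and section \ref{sec:stat} treats stationary and heavy-tailed signals. Two lemmas on the denoising model are deferred to sections \ref{sec:conc} and \ref{sec:cost}. The examples showing that the error terms are optimal are in Appendix \ref{app:sharp}.

\section{The replica formula for an arbitrary prior}\label{sec:main}

We write $\|\cdot\|$ for the Euclidean or Frobenius norm and $\E_s$ for the expectation given that the signal equals $s$. Brackets $\langle-\rangle$ denote Gibbs averages. Unless stated otherwise, $C$ is a positive absolute constant that may change from line to line.

\subsection{Symmetric rank-one matrix estimation: Setting and main result}

Let $P$ be any Borel probability measure on $\R^n$, let $S\sim P$, and set $\rho=\|S\|^2$. One observes
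\begin{equation}\label{model}
W=SS^\top+Z .
\end{equation}
The noise $Z$ is symmetric and independent of $S$. Its entries $Z_{ij}$, $i\le j$, are independent centred Gaussians, of variance $1$ off the diagonal and $2$ on it. The noise level is absorbed in $P$. Thus the model of \cite{BM}, with signal $(X_i)$ and noise variance $\Delta$, corresponds to $S=(n\Delta)^{-1/4}(X_1,\dots,X_n)$, up to the variance of the diagonal (see Remark \ref{rem:side}).

We normalise the random free energy so that it is the information density:
$$
\iota=-\ln\int dP(x)\exp\Big\{\tfrac12{\rm Tr}\,Z(xx^\top-SS^\top)-\tfrac14\|xx^\top-SS^\top\|^2\Big\}.
$$
Then $D(s):=\E_s\iota$ is the relative entropy of the law of $W$ given $S=s$ with respect to the law of $W$. The mutual information is $I:=I(S;W)=\E D(S)\in[0,\infty]$.

The associated \emph{denoising model} is $Y_r=rS+B_r$, $r\ge0$, where $B$ is an independent standard Brownian motion in $\R^n$. The time $r$ is the signal-to-noise ratio. Set
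$$
\iota_r=-\ln\int dP(x)\exp\Big\{B_r\cdot(x-S)-\frac r2\|x-S\|^2\Big\},\qquad d(r,s)=\E_s\iota_r ,
$$
so that $\Id(r):=I(S;Y_r)=\E\,d(r,S)$. For a product prior, $d(r,s)$ is a sum of $n$ scalar terms. Define the \emph{signal-dependent potential}, its minimum, and the average of that minimum:
\begin{equation}\label{pot}
\Phi(r,s)=d(r,s)+\frac{(\|s\|^2-r)^2}{4},\qquad J(s)=\min_{r\ge0}\Phi(r,s),\qquad \cJ=\E J(S).
\end{equation}
By Lemma \ref{lem:est} below, $d(\cdot,s)$ is finite, continuous and non-decreasing. The minimum is therefore attained in $[0,\|s\|^2]$.

\begin{thm}[Replica formula for every prior]\label{thm:main}
There is an absolute constant $C$ such that, for every $n$ and every probability measure $P$ on $\R^n$,
\begin{equation}\label{main}
I\le\cJ+C\ln(2+\cJ)\qquad\text{and}\qquad \cJ\le I+C(1+\sqrt I).
\end{equation}
In particular $I$ and $\cJ$ are both finite or both infinite. When they are finite, the formula also holds signal by signal:
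\begin{equation}\label{L1}
\E\,|\iota-J(S)|\le C(1+\sqrt I).
\end{equation}
\end{thm}

\begin{proof}
The two inequalities \eqref{main} are Propositions \ref{prop:up} and \ref{prop:low}. Section \ref{sec:L1} deduces \eqref{L1} from them.
\end{proof}

Neither error term in \eqref{main} can be improved, apart from the constant. This is proved in Appendix \ref{app:sharp}.

\begin{proposition}[Optimality]\label{prop:sharp}
There are two sequences of finitely supported priors with $I\to\infty$ such that $\cJ-I\ge\sqrt{I/\pi}-C$ along the first and $I-\cJ\ge\frac14\ln I-C$ along the second.
\end{proposition}

\begin{remark}[The classical formula]
The usual replica symmetric prediction takes the minimum and the average in the other order:
$$I_{\rm RS}=\min_{r\ge0}\E\,\Phi(r,S)=\min_{r\ge0}\Big\{\Id(r)+\tfrac14\E(\rho-r)^2\Big\}\ge\cJ .$$
It can be far from the truth. For instance, if $S$ equals $0$ or $s$ with equal probabilities, then $I\le\ln2$ but $I_{\rm RS}\ge\|s\|^4/16$. Theorem \ref{thm:main} tells exactly when it is right: along a sequence of priors with finite $I\to\infty$, we have $I_{\rm RS}/I\to1$ if and only if there are deterministic $r_n$ with $\E[\Phi(r_n,S)-J(S)]=o(I)$. If a group of orthogonal maps preserves $P$ and is transitive on its support, then $\Phi(r,S)$ is deterministic and $I_{\rm RS}=\cJ$. This covers the uniform law on any binary linear code, and on $k$-sparse sign vectors for any $k$, at every noise level.
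\end{remark}

\begin{remark}[Side information]\label{rem:side}
Let $O$ be any further observation with $(S,O)$ independent of $Z$. Applying the theorem to the law of $S$ given $O$, and using Jensen's inequality, gives $I(S;W|O)$ with errors of the same form. In particular, a diagonal noise of variance $1$, as in \cite{BM}, amounts to taking for $O$ a second independent observation of the diagonal.
\end{remark}

The theorem also determines the optimal estimation error $\MMSE=\E\|SS^\top-\E[SS^\top|W]\|^2$. For $t>0$ let $q_t(s)$ be the smallest minimiser of $q\mapsto d(tq,s)+t(\|s\|^2-q)^2/4$ on $[0,\infty)$, and put $\mathcal E(t)=\E[\rho^2-q_t(S)^2]$.

\begin{corollary}[Minimum mean-square error]\label{cor:mmse}
For every prior with $I<\infty$ and every $0<\delta\le1$,
$$
\frac1\delta\int_1^{1+\delta}\mathcal E(t)\,dt-\frac{C(1+\sqrt I)}{\delta}\le\MMSE\le\frac1\delta\int_{1-\delta}^{1}\mathcal E(t)\,dt+\frac{C(1+\sqrt I)}{\delta}.
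$$
\end{corollary}

\subsection{The denoising model}

Let $\cY_r$ be the $\sigma$-field generated by $(Y_v)_{v\le r}$. The endpoint $Y_r$ is a sufficient statistic for it. Let $m_r$ be the posterior mean of $S$ given $Y_r$, which is well defined for $r>0$ whatever the tails of $P$. Put $\mmse(r)=\E\|S-m_r\|^2$.

We first record two facts on conditioning. A subscript on $d$ indicates the prior used to define it. Let $A$ be a Borel set with $P(A)>0$, let $P_A=P(\cdot|A)$, and let $Q$ be any prior. Then
\begin{align}
d_P(r,s)&\le\ln\frac1{P(A)}+d_{P_A}(r,s)\le\ln\frac1{P(A)}+\frac r2\int\|x-s\|^2dP_A(x),\label{restrict}\\
\int d_{P_A}(r,s)\,dP_A(s)&\le\int d_Q(r,s)\,dP_A(s).\label{gibbs}
\end{align}
The first line follows from $P\ge P(A)P_A$ and Jensen's inequality. In the second, the difference of the two sides is a relative entropy. The first inequality in \eqref{restrict}, and \eqref{gibbs}, also hold for $D$.

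The next lemma is classical \cite{Duncan,GSV,Weissman}; averaging the posterior means is a standard device, see \cite{YB}. Appendix \ref{app:est} gives a proof without moment assumptions.

\begin{lemma}[Information and estimation]\label{lem:est}
For every prior, every $s$ and every $r>0$,
$$d(r,s)=\frac12\int_0^r\E_s\|s-m_v\|^2\,dv<\infty .$$
Consequently the $\cY_r$-measurable estimator $\bar m_r=r^{-1}\int_0^rm_v\,dv$ satisfies
\begin{equation}\label{cesaro}
r\,\E_s\|s-\bar m_r\|^2\le2d(r,s).
\end{equation}
Moreover $\mmse$ is non-increasing, so $\Id(r)=\frac12\int_0^r\mmse(v)\,dv$ is concave and $r\,\mmse(r)\le2\Id(r)$.
\end{lemma}

In the space of symmetric matrices, $W/\sqrt2$ is a denoising observation of $SS^\top/\sqrt2$ at time $1$. The lemma therefore applies to $W$ as well, and gives
\begin{equation}\label{mmseI}
\MMSE\le4I .
\end{equation}

Finally, set $\kappa(y)=1/(1+y^2)$. For $c\in\R$ and $0<\eta\le1$,
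\begin{equation}\label{kappa}
\sum_{y\in c+\eta\mathbb Z}\kappa(y)\le1+\pi/\eta\le5/\eta .
\end{equation}
Let $N$ be an integer-valued random variable and $\widehat N$ a real function of an observation $O$. Comparing the conditional law of $N$ with the weights $\kappa(\cdot-\widehat N)/5$ and using Jensen's inequality gives
\begin{equation}\label{entropy}
H(N|O)\le\ln5+\ln\big(1+\E(N-\widehat N)^2\big).
\end{equation}

\subsection{Upper bound}\label{sec:up}

We start from the usual interpolation bound \cite{KM,KXZ}. Its proof does not use independence.

\begin{lemma}[Constant mean field]\label{lem:guerra}
If $P$ has bounded support, then $I\le\Id(r)+\frac14\E(\rho-r)^2$ for every $r\ge0$.
\end{lemma}

\begin{proof}
Let $I_t$ be the mutual information between $S$ and the pair $(\sqrt t\,SS^\top+Z,\;Y_{(1-t)r})$. Let $R$ be the scalar product of two independent posterior samples given this pair. The I-MMSE relation, applied to each observation, gives
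$$
\frac{dI_t}{dt}=\frac14\big(\E\rho^2-\E\langle R^2\rangle\big)-\frac r2\big(\E\rho-\E\langle R\rangle\big)=\frac14\E(\rho-r)^2-\frac14\E\langle(R-r)^2\rangle .
$$
Drop the last term and integrate over $t\in[0,1]$.
\end{proof}

We now adapt the mean field to the signal. Assume $\cJ<\infty$ and set $\eta=(1+\cJ)^{-1/2}$. Let $U=U(S)$ be the smallest minimiser of $\Phi(\cdot,S)$ on the finite set $\eta\mathbb Z\cap[0,\rho]$. An exact minimiser $r$ satisfies $0\le\rho-r\le2\sqrt{J(S)}$, and rounding it down does not increase $d$. Hence
\begin{equation}\label{round}
\E\,\Phi(U,S)\le\cJ+\eta\sqrt{\cJ}+\eta^2/4\le\cJ+2 .
\end{equation}
Give the signal the label $\Lambda=(U,N)$, where $N=\lfloor\rho\rfloor$. For a value $\lambda=(r,j)$ of the label, put
$$p_\lambda=\PP(\Lambda=\lambda),\qquad \pi_\lambda=\PP(\Lambda=\lambda\,|\,\cY_r).$$
The entropy of $\Lambda$ can be as large as $I$ itself. However, most of the label can be read off the denoising observation, at the time that the label prescribes. The following lemma is proved in section \ref{sec:cost}.

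\begin{lemma}[Cost of the label]\label{lem:cost}
We have $\E\ln(1/\pi_\Lambda)\le C\ln(2+\cJ)$.
\end{lemma}

Fix $\lambda=(r,j)$ with $p_\lambda>0$. Given $\Lambda=\lambda$ the signal is bounded. By Bayes' rule, the denoising information density of this conditional prior is $\iota_r-\ln\pi_\lambda+\ln p_\lambda$. So \eqref{restrict} for $D$, followed by Lemma \ref{lem:guerra}, yields
\begin{align*}
\E[D(S)\,|\,\Lambda=\lambda]&\le\ln\frac1{p_\lambda}+I(S;W\,|\,\Lambda=\lambda)\\
&\le\ln\frac1{p_\lambda}+I(S;Y_r\,|\,\Lambda=\lambda)+\frac14\E[(\rho-r)^2\,|\,\Lambda=\lambda]\\
&=\E\big[\Phi(r,S)+\ln(1/\pi_\lambda)\,\big|\,\Lambda=\lambda\big].
\end{align*}
Averaging over $\lambda$ and using \eqref{round} and Lemma \ref{lem:cost}, we arrive at the first half of \eqref{main}.

\begin{proposition}[Upper bound]\label{prop:up}
For every prior, $I\le\cJ+C\ln(2+\cJ)$.
\end{proposition}

\subsection{Lower bound}\label{sec:low}

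Two tools are needed. The first is a variant of Kahane's inequality \cite{Kahane}.

\begin{lemma}[Gaussian comparison]\label{lem:kahane}
Let $\mu$ be a finite non-zero measure and $f$ a bounded measurable function. Let $h_1,h_2$ be centred Gaussian fields with covariances $C_1,C_2$, each a finite linear combination of Gaussian variables with bounded measurable coefficients. If $C_1(x,x')-C_2(x,x')+f(x)+f(x')\ge0$ for all $x,x'$, then
$$
\E\ln\int e^{h_1(x)-C_1(x,x)/2}\,d\mu(x)\le\E\ln\int e^{h_2(x)-C_2(x,x)/2+f(x)}\,d\mu(x).
$$
\end{lemma}

\begin{proof}
Take the two fields independent and set
$$\varphi(t)=\E\ln\int e^{\sqrt t\,h_1(x)+\sqrt{1-t}\,h_2(x)-\frac t2C_1(x,x)-\frac{1-t}2C_2(x,x)+(1-t)f(x)}\,d\mu(x).$$
In the Gaussian integration by parts the diagonal terms cancel. What remains is
$$\varphi'(t)=-\tfrac12\E\big\langle C_1(x,x')-C_2(x,x')+f(x)+f(x')\big\rangle\le0,$$
where $x,x'$ are independent samples from the interpolating Gibbs measure.
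\end{proof}

The second tool controls the denoising free energy at all times simultaneously. It is proved in section \ref{sec:conc}.

\begin{lemma}[Uniform concentration]\label{lem:conc}
Let $P$ have bounded support and let $0=r_0<r_1<\dots<r_b$. Then
$$\E\max_{0\le k\le b}\big(d(r_k,S)-\iota_{r_k}\big)\le2\pi\sqrt{2\Id(r_b)}.$$
\end{lemma}

We first treat signals whose norm is almost fixed.

\begin{lemma}[Priors carried by a shell]\label{lem:shell}
Suppose that $P$ is carried by $\{x:\,b-1\le\|x\|^2<b\}$ for an integer $b\ge1$. Then $\cJ\le I+C(1+\sqrt I)$, with $C$ independent of $b$.
\end{lemma}

\begin{proof}
In Steps 1 and 2 we assume that $P$ is invariant under $x\mapsto-x$. We set
$$G(s)=\min_{r\in\{0,\dots,b\}}\Big\{d(r,s)+\frac{(b-r)^2}4\Big\},\qquad\cG=\E\,G(S),$$
and we prove
\begin{equation}\label{GI}
\cG\le I+C(1+\sqrt I).
\end{equation}

\emph{Step 1: the overlap as a time.} Fix $s$ in the shell, and write $\rho=\|s\|^2$. The field $h_1(x)=\frac12{\rm Tr}\,Z(xx^\top-ss^\top)$ has covariance
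$$C_1(x,x')=\tfrac12(R^2-u^2-u'^2+\rho^2),\qquad R=x\cdot x',\quad u=x\cdot s,\quad u'=x'\cdot s .$$
By definition $-D(s)=\E\ln\int e^{h_1(x)-C_1(x,x)/2}dP(x)$. By symmetry, restricting the integral to $\{u\ge0\}$ loses at most a factor $2$. For $x$ in this half of the shell put
$$r=r(x)=\lceil u\rceil\in\{0,\dots,b\},\qquad a=a(x)=b-r,\qquad h_2(x)=B_r\cdot(x-s)+\frac{g\,a}{\sqrt2},$$
where $g$ is an independent standard Gaussian variable.

Take two points with $r\le r'$, so that $a\ge a'\ge0$. Then $C_2(x,x')=r(R-u-u'+\rho)+aa'/2$, and expanding the squares shows that
\begin{equation}\label{key}
2(C_1-C_2)(x,x')=(R-r)^2+(\rho-r)^2-(u-r)^2-(u'-r)^2-aa'.
\end{equation}
We have $\rho-r\in[a-1,a)$, $\;u-r\in(-1,0]$ and $u'-r\in(a-a'-1,a-a']$. As $a,a'$ are integers, it follows that
$$(\rho-r)^2\ge a^2-2a,\qquad(u-r)^2\le1,\qquad(u'-r)^2\le(a-a')^2+1 .$$
So \eqref{key} is at least $a'(a-a')-2a-2\ge-2a-2$, and Lemma \ref{lem:kahane} applies with $f=a+\frac12$.

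Split the resulting integral according to the value of $r$, and extend each piece to the whole space. With $a=b-r$ this gives
$$-D(s)\le\ln2+\E_s\ln\sum_{r=0}^b\exp\Big\{-\iota_r-\frac{a^2}4+\frac{ga}{\sqrt2}+a+\frac12\Big\}.$$
Since $\sum_{a\ge0}e^{-a}\le2$, we conclude that
\begin{equation}\label{step1}
D(s)\ge\E_s\min_{0\le r\le b}\Big\{\iota_r+\frac{a^2}4-(2+|g|)a\Big\}-2 .
\end{equation}

\emph{Step 2: removing the noise.} Let $M=\max_{r\in\{0,\dots,b\}}(d(r,S)-\iota_r)$. For each $r$, the number $y=d(r,s)+a^2/4$ satisfies $y\ge G(s)$ and $a\le2\sqrt y$. Hence, for $0<\varepsilon\le1$,
$$y-(2+|g|)a\ge(1-\varepsilon)y-\frac{(2+|g|)^2}\varepsilon\ge(1-\varepsilon)G(s)-\frac{(2+|g|)^2}\varepsilon .$$
Take $\varepsilon=(1+G(s))^{-1/2}$ in \eqref{step1}, average over $s$, and use Lemma \ref{lem:conc}:
\begin{equation}\label{step2}
I\ge\cG-C\sqrt{1+\cG}-2\pi\sqrt{2\Id(b)}.
\end{equation}
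We claim that $d(b/2,s)\le8G(s)$. If the minimum defining $G(s)$ is attained at some $r\ge b/2$, this follows from the monotonicity of $d$. Otherwise $G(s)\ge b^2/16$, while \eqref{restrict} and the symmetry of $P$ give $d(b/2,s)\le b^2/2$. By concavity we get $\Id(b)\le2\Id(b/2)\le16\cG$. Thus $I\ge\cG-C\sqrt{1+\cG}$. Since $\cG$ is finite, this implies \eqref{GI}.

\emph{Step 3: removing the symmetry.} For a general $P$ on the shell, let $\bar P$ be the average of $P$ and its reflection. Both priors give the same law to $SS^\top$, hence the same $I$. Define $G$ and $\cG$ from $\bar P$. As $G$ is even, $\cG=\E\,G(S)$ also under $S\sim P$.

Let $U$ be the smallest minimiser in the definition of $G(S)$. Apply \eqref{restrict}, and then \eqref{gibbs} with $Q=\bar P$, on each event $\{U=r\}$. This gives
$$\E\,d_P(U,S)\le\E\,d_{\bar P}(U,S)+H(U).$$
Also $(\rho-U)^2\le(b-U)^2+1$, so $\cJ\le\cG+\frac14+H(U)$. Finally $\E(b-U)^2\le4\cG$, so $H(U)\le\ln(5+20\cG)$ by \eqref{entropy}. The lemma now follows from \eqref{GI}.
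\end{proof}

Now let $P$ be arbitrary with $I<\infty$, and let $N=\lfloor\rho\rfloor$. Since $\rho=\|SS^\top\|$, the estimator $\widehat N=\|\E[SS^\top|W]\|$ satisfies $\E(\rho-\widehat N)^2\le4I$, by \eqref{mmseI}. Hence \eqref{entropy} gives $H(N|W)\le C\ln(2+I)$.

Apply \eqref{restrict} and Lemma \ref{lem:shell} on each event $\{N=j\}$, and average with Jensen's inequality:
$$\cJ\le H(N)+I(S;W|N)+C\big(1+\sqrt{I(S;W|N)}\big).$$
By the chain rule, $H(N)+I(S;W|N)=I+H(N|W)$ and $I(S;W|N)\le I$. This proves the second half of \eqref{main}.

\begin{proposition}[Lower bound]\label{prop:low}
For every prior, $\cJ\le I+C(1+\sqrt I)$.
\end{proposition}

\subsection{The random free energy and the estimation error}\label{sec:L1}

\begin{proof}[Proof of \eqref{L1}]
Let $A=\{s:J(s)>D(s)\}$, and suppose that $p=P(A)>0$. Let $I_A$ and $\cJ_A$ be the two quantities computed for the prior $P_A$. By \eqref{restrict} and \eqref{gibbs},
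$$\E[J(S)\,|\,S\in A]\le\cJ_A+\ln(1/p),\qquad I_A\le\E[D(S)\,|\,S\in A]\le I/p .$$
Proposition \ref{prop:low} for $P_A$ gives
$$\E(J(S)-D(S))_+\le p\ln(1/p)+Cp(1+\sqrt{I_A})\le C(1+\sqrt I).$$
This bound is trivial if $p=0$. Together with \eqref{main} it yields $\E|D(S)-J(S)|\le C(1+\sqrt I)$.

The gradient of $\iota$ with respect to the standard Gaussian matrix $Z/\sqrt2$ is $(SS^\top-\E[SS^\top|W])/\sqrt2$. The Gaussian Poincar\'e inequality and \eqref{mmseI} therefore give $\E(\iota-D(S))^2\le2I$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mmse}]
Write $I(t)$, $J_t$ and $\MMSE(t)$ for the observation $\sqrt t\,SS^\top+Z$, with $\MMSE(t)$ the error on $SS^\top$. Rescaling \eqref{pot} and putting $r=tq$, we find
$$J_t(s)=\frac{t\|s\|^4}4+\min_{r\ge0}\Big\{d(r,s)-\frac{r\|s\|^2}2+\frac{r^2}{4t}\Big\}.$$
The minimum is a concave function of $1/t$, whose derivative is $(tq_t(s))^2/4$ wherever it exists. Also $J_t(s)\to0$ as $t\to0$. Hence $\E J_t(S)=\frac14\int_0^t\mathcal E(v)\,dv$.

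By Lemma \ref{lem:est}, $I(t)=\frac14\int_0^t\MMSE(v)\,dv$, the integrand is non-increasing, and $I(2)\le2I$. Apply \eqref{main} at $t=1$ and $t=1\pm\delta$, and take differences.
\end{proof}

\section{Application to symmetric tensors of even order}\label{sec:tensor}

\subsection{Setting and result}

Let $p$ be even and let $W=S^{\otimes p}/\sqrt p+Z$, where $Z$ has $n^p$ independent standard Gaussian entries. For $p=2$ this is equivalent to \eqref{model}. Put
$$\xi(y)=y^p/p,\qquad\Xi(y,w)=\xi(y)-\xi(w)-\xi'(w)(y-w).$$
Since $\xi$ is convex, $\Xi\ge0$ on $\R^2$. Let $\iota$ and $I$ be the information density and the mutual information of this model, and set
$$J(s)=\min_{q\ge0}\Big\{d(q^{p-1},s)+\tfrac12\Xi(\|s\|^2,q)\Big\},\qquad\cJ=\E J(S).$$

\begin{thm}[Replica formula for even-order tensors]\label{thm:tensor}
For every $n$ and every prior on $\R^n$, the bounds \eqref{main} and \eqref{L1} hold for this model, with a constant depending only on $p$.
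\end{thm}

Our comparison uses the convexity of $\xi$ on the whole line, and we do not obtain the case of odd $p$.

\subsection{Proof of the replica formula}

We go through the steps of section \ref{sec:main} and give each change. Constants may now depend on $p$. Let $\sigma=\|S\|^p$ and parametrise the mean field by $\tau=q^{p/2}$. The corresponding time is $r(\tau)=\tau^{2-2/p}$, and the penalty is half of
$$\beta(\sigma,\tau):=\Xi(\sigma^{2/p},\tau^{2/p})=\sigma^2/p+(1-1/p)\tau^2-\tau^{2-2/p}\sigma^{2/p}.$$
This function is homogeneous of degree two, positive off the diagonal, and has a non-degenerate quadratic zero on it. Together with direct differentiation, this gives
\begin{equation}\label{beta}
C^{-1}(\sigma-\tau)^2\le\beta(\sigma,\tau)\le C(\sigma-\tau)^2,\qquad|\nabla\beta(\sigma,\tau)|\le C(\sigma-\tau)\ \text{ if }\tau\le\sigma .
\end{equation}

\emph{Upper bound.} In Lemma \ref{lem:guerra}, with $r=q^{p-1}$, the derivative becomes $\frac12\E\,\Xi(\rho,q)-\frac12\E\langle\Xi(R,q)\rangle$. Its last term can again be dropped. Let $U$ minimise the potential over $\tau\in\eta\mathbb Z\cap[0,\sigma]$. By \eqref{beta}, \eqref{round} holds with $C$ in place of $2$. Take $N=\lfloor\sigma\rfloor$, and for $\lambda=(\tau,j)$ put $\pi_\lambda=\PP(\Lambda=\lambda|\cY_{r(\tau)})$. Lemma \ref{lem:cost} still holds, as shown at the end of section \ref{sec:cost}. The remaining computation of section \ref{sec:up} is unchanged.

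\emph{Lower bound.} Use the shells $\{b-1\le\|x\|^p<b\}$. Put $v_k=\beta(b,k)$, which decreases with $k\in\{0,\dots,b\}$, and $G(s)=\min_k\{d(r(k),s)+v_k/2\}$. For $u=x\cdot s\ge0$ let
$$k=\lceil u^{p/2}\rceil,\qquad a=b-k,\qquad h_2(x)=B_{r(k)}\cdot(x-s)+\widetilde B_{v_k},$$
where $\widetilde B$ is an independent real Brownian motion. Now $C_1=\xi(R)-\xi(u)-\xi(u')+\xi(\rho)$. For $k\le k'$ and $w=k^{2/p}$, identity \eqref{key} becomes
$$(C_1-C_2)(x,x')=\Xi(R,w)+\Xi(\rho,w)-\Xi(u,w)-\Xi(u',w)-v_{k'}.$$
By \eqref{beta} we have $\Xi(\rho,w)\ge v_k-Ca$ and $\Xi(u,w)\le C$. We also have $\Xi(u',w)\le\beta(k',k)+C$, by monotonicity if $k<k'$ and by \eqref{beta} if $k=k'$. Convexity of $\xi$ gives $v_k\ge v_{k'}+\beta(k',k)$. Thus $C_1-C_2\ge-C(1+a)$, and \eqref{step1} becomes
$$D(s)\ge\E_s\min_k\big\{\iota_{r(k)}+v_k/2-\widetilde B_{v_k}-Ca\big\}-C .$$

With $y=d(r(k),s)+v_k/2$ we have $v_k\le2y$ and $Ca\le\varepsilon y+C'/\varepsilon$. Moreover $\E\sup_{v\ge0}(\widetilde B_v-\varepsilon v)=1/(2\varepsilon)$. The choice $\varepsilon=\frac13(1+G(s))^{-1/2}$ gives \eqref{step2}, with $\Id(r(b))$ in place of $\Id(b)$. The same two cases as before show that $d(r(b/2),s)\le CG(s)$, since \eqref{restrict} bounds the left side by $b^2$. As $r(b)\le4r(b/2)$, we get $\Id(r(b))\le C\cG$, and \eqref{GI} follows.

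Step 3 applies because $p$ is even, $\beta(\sigma,U)\le v_U+C$, and $\E(b-U)^2\le C\cG$. The passage to general priors uses $\sigma=\|S^{\otimes p}\|$ and Lemma \ref{lem:est} for the signal $S^{\otimes p}/\sqrt p$. The proof of \eqref{L1} is unchanged. \qed

\section{Application to stationary and heavy-tailed signals}\label{sec:stat}

\subsection{Setting and result}

We return to the exact model of \cite{BM}, with a noise variance that may depend on $n$:
\begin{equation}\label{bm}
w_{ij}=\frac{X_iX_j}{\sqrt n}+z_{ij}\sqrt{\Delta_n},\qquad1\le i\le j\le n ,
\end{equation}
where the $z_{ij}$ are independent standard Gaussians. Call its mutual information $I_n$. Let $(X_i)$ be a stationary ergodic sequence with $\E\ln(1+|X_1|)<\infty$. With independent standard Gaussians $z_i$, define
$$\mathsf i(\gamma)=\lim_{n\to\infty}\frac1nI\big((X_i)_{i\le n};(\sqrt\gamma X_i+z_i)_{i\le n}\big),\qquad\Gamma_n=\frac1{n\Delta_n}\sum_{i\le n}X_i^2 .$$
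The limit exists by subadditivity. For i.i.d.\ signals, $\mathsf i$ is the mutual information of a scalar channel.

\begin{thm}[Replica formula for stationary signals]\label{thm:stat}
If $n\Delta_n\to\infty$ and the variables $\ln(1+\Gamma_n)$ are uniformly integrable, then
\begin{equation}\label{stat}
\frac{I_n}n-\E\min_{\gamma\ge0}\Big\{\mathsf i(\gamma)+\frac{\Delta_n}4(\Gamma_n-\gamma)^2\Big\}\longrightarrow0 .
\end{equation}
In particular:
\begin{itemize}
\item[(a)] If $\E X_1^2<\infty$ and $\Delta_n=\Delta>0$, then
$$\lim_{n\to\infty}\frac{I_n}n=\min_{m\ge0}\Big\{\mathsf i(m/\Delta)+\frac{(\E X_1^2-m)^2}{4\Delta}\Big\}.$$
\item[(b)] Let the $X_i$ be i.i.d.\ with $\PP(|X_1|>x)\sim x^{-\alpha}$, where $0<\alpha<2$, and let $\Delta_n=\Delta n^{2/\alpha-1}$. Then
$$\lim_{n\to\infty}\frac{I_n}n=\E\,\mathsf i(\Theta/\Delta),$$
where $\Theta$ is the positive stable variable with $\E e^{-t\Theta}=\exp\{-\Gamma(1-\alpha/2)\,t^{\alpha/2}\}$.
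\end{itemize}
\end{thm}

For bounded i.i.d.\ signals, (a) is Theorem 1 of \cite{BM}, written in terms of mutual information.

\subsection{Proof of the replica formula}

Let $P_n$ be the law of $X=(X_1,\dots,X_n)$ and put $d_n(\gamma)=d_{P_n}(\gamma,X)/n$. For $S=(n\Delta_n)^{-1/4}X$, the change of variable $r=\gamma\sqrt{n\Delta_n}$ gives
\begin{equation}\label{Jn}
\frac{J(S)}n=\min_{0\le\gamma\le\Gamma_n}\Big\{d_n(\gamma)+\frac{\Delta_n}4(\Gamma_n-\gamma)^2\Big\}.
\end{equation}

\emph{Domination.} Let $A_k$ be the half-open dyadic cube of side $2^{-k}$ that contains $X$. Give it the weight $\omega_k=2^{-kn}\prod_i(\kappa(\lfloor X_i\rfloor)/5)$. By \eqref{kappa}, the weights of all cubes of a given side sum to at most $1$. Therefore
$$\zeta_n=\ln\Big(1+\sum_{k\ge0}2^{-k-1}\frac{\omega_k}{P_n(A_k)}\Big)\qquad\text{satisfies}\qquad\E\zeta_n\le\ln2 .$$
Use \eqref{restrict} with $A=A_k$, for the least $k\ge0$ such that $4^k\ge\gamma$. We get, for all $\gamma$ simultaneously,
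\begin{equation}\label{dom}
d_n(\gamma)\le C\Big(1+\ln(1+\gamma)+\frac1n\sum_{i\le n}\ln(1+|X_i|)\Big)+\frac{\zeta_n}n .
\end{equation}
So $\mathsf i$ is finite and grows at most logarithmically. It is non-decreasing and concave. It is also continuous at $0$, because $\mathsf i(\gamma)\le\E d_1(\gamma)\to0$ by dominated convergence.

\emph{Convergence.} We use Barron's theorem \cite{Barron}. It states that if $(y_i)$ is a stationary ergodic real process with joint densities $f_n$, and if the differential entropy of $y_1$ and the differential entropy rate are finite, then $-n^{-1}\ln f_n(y_1,\dots,y_n)$ converges almost surely to that rate.

This applies to $y_i=\sqrt\gamma X_i+z_i$. It shows that the denoising information density divided by $n$ tends to $\mathsf i(\gamma)$ almost surely. The means converge too, and an information density is below $-x$ with probability at most $e^{-x}$. So the convergence holds in $L^1$. Conditioning on $X$, we find $d_n(\gamma)\to\mathsf i(\gamma)$ in $L^1$. Since $d_n$ is monotone and $\mathsf i$ is continuous, the convergence is uniform on compact sets, in probability.

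The sequence $\Gamma_n$ is tight. Hence \eqref{Jn} and the minimum in \eqref{stat} differ by a quantity that tends to $0$ in probability. Both are uniformly integrable, as one sees by taking $\gamma=\Gamma_n$ and using \eqref{dom}. In particular $\cJ=O(n)$, and Theorem \ref{thm:main} proves \eqref{stat} for the model \eqref{model}.

\emph{The diagonal.} Model \eqref{bm} is equivalent to \eqref{model} together with a second observation of each $V_i=X_i^2/\sqrt{2n\Delta_n}$ in standard Gaussian noise. The extra information is at most $nI(V_1;V_1+z'\,|\,V_1+z)$, where $z,z'$ are independent standard Gaussians. By Lemma \ref{lem:est}, this is at most $n/2$ times the minimum mean-square error for $V_1$ given $V_1+z$. The estimator $(V_1+z)\mathbf 1\{|V_1+z|>L\}$ has error
$$\E\big[V_1^2\mathbf 1\{|V_1+z|\le L\}\big]+\E\big[z^2\mathbf 1\{|V_1+z|>L\}\big].$$
As $V_1\to0$, this tends to $\E[z^2\mathbf 1\{|z|>L\}]$ by bounded convergence after integrating over $z$. Since $L$ is arbitrary, the extra information is $o(n)$. This proves \eqref{stat}.

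\emph{The two special cases.} In (a), $\Gamma_n\to\E X_1^2/\Delta$ in $L^1$ by the ergodic theorem, and the claim follows.

In (b), $\Gamma_n\to\Theta/\Delta$ in law by the stable limit theorem. Truncating the $X_i^2$ at $x\Delta n^{2/\alpha}$ and using Markov's inequality gives $\sup_n\PP(\Gamma_n>x)=O(x^{-\alpha/2})$. This provides the uniform integrability. Since $\mathsf i$ is subadditive, the minimum in \eqref{stat} differs from $\mathsf i(\Gamma_n)$ by at most $\sup_{\delta\ge0}\{\mathsf i(\delta)-\Delta_n\delta^2/4\}$. This tends to $0$ because $\Delta_n\to\infty$. \qed

\section{Concentration of the denoising free energy}\label{sec:conc}

In this section we prove Lemma \ref{lem:conc}. Regard $\iota_r$ as a function $\iota_r(S,B_r)$. Its gradient in the second variable is $S-m_r$. Let $B'$ be an independent copy of $B$. For each $\theta$, the processes $B^\theta=B\cos\theta+B'\sin\theta$ and $\partial_\theta B^\theta$ are independent Brownian motions, independent of $S$. Following \cite{Pisier}, we apply Jensen's inequality and integrate over $\theta\in[0,\pi/2]$:
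\begin{align}
\E\max_k\big(d(r_k,S)-\iota_{r_k}\big)&\le\E\max_k\big(\iota_{r_k}(S,B'_{r_k})-\iota_{r_k}(S,B_{r_k})\big)\nonumber\\
&\le\frac\pi2\,\E\max_k\big|B'_{r_k}\cdot(S-m_{r_k})\big|.\label{pisier}
\end{align}
In the last expression $m_r$ is computed from $(S,B)$, so it is independent of $B'$. With $m_0=\E S$, summation by parts gives
$$
B'_{r_k}\cdot(S-m_{r_k})=\sum_{l=1}^k(B'_{r_l}-B'_{r_{l-1}})\cdot(S-m_{r_l})-\sum_{l=1}^kB'_{r_{l-1}}\cdot(m_{r_l}-m_{r_{l-1}}).
$$
The first sum is a martingale in $k$ conditionally on $(S,B)$. The second is a martingale conditionally on $B'$, because $m_r$ is a martingale for the filtration $(\cY_r)$. Write $e_l=\mmse(r_l)$, so that $\E\|m_{r_l}-m_{r_{l-1}}\|^2=e_{l-1}-e_l$. At $k=b$ the second moments of the two sums are
$$\sum_{l=1}^b(r_l-r_{l-1})e_l\qquad\text{and}\qquad\sum_{l=1}^br_{l-1}(e_{l-1}-e_l)=\sum_{l=1}^b(r_l-r_{l-1})e_l-r_be_b .$$
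Since $\mmse$ is non-increasing, both are at most $\int_0^{r_b}\mmse(v)\,dv=2\Id(r_b)$. By Doob's $L^2$ inequality, the expected maximal modulus of each sum is at most $2\sqrt{2\Id(r_b)}$. Inserting this in \eqref{pisier} proves the lemma. \qed

\section{The cost of adapting the mean field}\label{sec:cost}

In this section we prove Lemma \ref{lem:cost}. The idea is to guess the label in two stages. The observation at time $1$ gives the order of magnitude of $U$. The observation at a time of that order then locates $U$ itself.

For $\lambda=(r,j)$ with $r<1$, set $\nu_\lambda=\kappa(j-r)$. For $r\ge1$, let $t=2^k$ be the power of two with $t\le r<2t$, and set
$$\nu_\lambda=\kappa(j-r)\;\kappa\big(r-\|\bar m_t\|^2\big)\;\kappa\big(k-\log_2(1+\|\bar m_1\|^2)\big).$$
In both cases $\nu_\lambda$ is $\cY_r$-measurable. Sum first over $j$, then over $r\in\eta\mathbb Z\cap[t,2t)$, and then over $k$. By \eqref{kappa} we get $\sum_\lambda\nu_\lambda\le C/\eta$. Conditioning on $\cY_r$ in each term,
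$$\E\frac{\nu_\Lambda}{\pi_\Lambda}=\sum_\lambda\E\Big[\mathbf 1\{\Lambda=\lambda\}\frac{\nu_\lambda}{\pi_\lambda}\Big]\le\sum_\lambda\E\nu_\lambda\le\frac C\eta .$$
Jensen's inequality then gives
\begin{equation}\label{kraft}
\E\ln(1/\pi_\Lambda)\le\ln(C/\eta)+\E\ln(1/\nu_\Lambda).
\end{equation}

When $U\ge1$, let $T$ be the power of two with $T\le U<2T$. Define
$$K=1+(\rho-U)^2+\mathbf 1\{U\ge1\}\big(\|S-\bar m_1\|^2+T\|S-\bar m_T\|^2\big).$$
Both $U$ and $T$ are functions of $S$, and \eqref{cesaro} holds for each fixed signal. By the monotonicity of $d$ and by \eqref{round},
$$\E K\le1+4\,\E\,\Phi(U,S)\le4\cJ+9 .$$

We now bound the three arguments of $\kappa$ in $\nu_\Lambda$. First, $|N-U|\le2K$. Next, when $U\ge1$ we have $T\le1+\rho\le4TK$, so that
$$\big|U-\|\bar m_T\|^2\big|\le(\rho-U)+2\sqrt\rho\,\|S-\bar m_T\|+\|S-\bar m_T\|^2\le6K .$$
Finally, the ratio $(1+\rho)/(1+\|\bar m_1\|^2)$ lies between $1/(2K)$ and $2K$. Hence
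$$\big|\log_2T-\log_2(1+\|\bar m_1\|^2)\big|\le\log_2(8K^2).$$
It follows that $1/\nu_\Lambda\le CK^6$, and so $\E\ln(1/\nu_\Lambda)\le C+6\ln\E K$. With \eqref{kraft} this proves the lemma. \qed

\medskip
For tensors, the mean field is parametrised by $\tau$ and $\rho$ is replaced by $\sigma$. In $\nu_\lambda$, replace $\|\bar m_t\|^2$ and $\|\bar m_1\|^2$ by $\|\bar m_{r(t)}\|^p$ and $\|\bar m_1\|^p$. In $K$, replace the last term by $r(T)\|S-\bar m_{r(T)}\|^2$. Then $\E K\le C(1+\cJ)$ by \eqref{beta}. For every vector $m$,
$$\big|\sigma-\|m\|^p\big|\le C\big(\sqrt{r(\sigma)}\,\|S-m\|+\|S-m\|^p\big),$$
and $r(\sigma)\le CK^2r(T)$ when $U\ge1$. The ratio $(1+\sigma)/(1+\|\bar m_1\|^p)$ and its inverse are then at most $CK^{p/2}$. So $1/\nu_\Lambda$ is again bounded by a polynomial in $K$, and the conclusion is the same.

\appendix

\section{Proof of Lemma \ref{lem:est}}\label{app:est}

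Apply \eqref{restrict} with $A$ a large ball. This shows that $d(r,s)$ is finite and tends to $0$ as $r\to0$.

Given $S=s$, the variable $e^{-\iota_r}$ is a smooth function of $(r,B_r)$ for $r>0$, and this function solves the backward heat equation. It\^o's formula gives
$$d\iota_r=(s-m_r)\cdot dB_r+\tfrac12\|s-m_r\|^2dr .$$
By Jensen's inequality under the posterior,
$$e^{\|rm_r-Y_r\|^2/(2r)}\le\Big(\int e^{-\|rx-Y_r\|^2/(2r)}dP(x)\Big)^{-1}.$$
Restricting the integral to a ball of positive mass, we see that $\|m_r\|$ grows at most linearly in $\|Y_r\|$, locally uniformly in $r>0$. So the stochastic integral over $[\varepsilon,r]$ has mean zero. Taking expectations and letting $\varepsilon\to0$ gives the identity. The bound \eqref{cesaro} follows by convexity.

Finally, $m_r$ minimises the conditional squared error among $\cY_r$-measurable estimators. Hence $\mmse$ is non-increasing. \qed

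\section{Optimality of the error terms}\label{app:sharp}

We prove Proposition \ref{prop:sharp}. Below, $g,g_1,g_2,\dots$ are independent standard Gaussian variables.

\subsection*{The square root}

Let $h=\ln n$ and $S=(4h)^{1/4}e_k$, with $k$ uniform on $\{1,\dots,n\}$. Let $e(v)$ be the mutual information between $k$ and $\sqrt v\,e_k+(g_i)_{i\le n}$, and put $\psi(v)=\E\min(h,\,v/2+\sqrt v\,g)$. We claim that
$$\psi(v)-\ln2\le e(v)\le\psi(v)+1 .$$
The information density is $-\ln\big(\frac1n+\frac1n\sum_{i\ne k}e^{\sqrt v(g_i-g_k)-v}\big)$. Jensen's inequality in $(g_i)_{i\ne k}$ gives the lower bound. For the upper bound, note that the density is at most $h$. It also equals $v/2+\sqrt v\,g_k-\ln L$, where $L$ is the likelihood ratio against pure noise, and $\PP(\ln L<-x)\le e^{-x}$. This proves the claim.

Only the diagonal of $W$ is informative, so $I=e(2h)$. Since $\psi(2h)=h-\sqrt{h/\pi}$, we have $I\to\infty$ and $I\le h-\sqrt{h/\pi}+1$.

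For $r=t\rho$ with $t\in[0,1]$, symmetry gives $\Phi(r,S)=e(4ht)+h(1-t)^2$. Moreover
$$\psi(4ht)+h(1-t)^2=h+h\min(t,1-t)^2-\E\big(2\sqrt{ht}\,g-h|1-2t|\big)_+ .$$
If $|1-2t|\ge\frac12$, the last expectation is at most $2$, because $(y-c)_+\le y^2/(4c)$ for $c>0$. Otherwise the right side is at least $h+h/16-2\sqrt h\ge h-16$. So $\cJ\ge h-17$. Since $I\le h$, we get $\cJ-I\ge\sqrt{I/\pi}-18$.

\subsection*{The logarithm}

Fix a large integer $\ell$. Split the coordinates into blocks $k=1,\dots,\ell$ of sizes $n_k=\lceil e^{h_k}\rceil$, where $h_k=(k-\frac34)\ell^2/2$. Choose $j$ uniformly in $\{1,\dots,\ell\}$. In each block $k\le j$, independently, choose a uniform coordinate $i_k$ and set $S_{i_k}=\sqrt\ell$. All other coordinates are zero. Then
$$H(S)=\ln\ell+\E\sum_{k\le j}\ln n_k ,$$
which is of order $\ell^4$. We show that $W$ reveals $j$, whereas the denoising model at time $\rho$ reveals only a lower bound on $j$. Put $\theta=\ell^2/16$.

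Given $i_1,\dots,i_{k-1}$, form the statistic $\ell\,(W_{ii}/2+\sum_{l<k}W_{ii_l})$ for each $i$ in block $k$. It is Gaussian with variance $v_k=(k-\frac12)\ell^2=2h_k+\ell^2/4$. Its mean is $v_k$ if $S_i\ne0$ and $0$ otherwise. Declare $S_i\ne0$ when it exceeds $v_k-\theta$, and stop at the first block where nothing is declared. In each block, a miss has probability at most $e^{-\theta^2/(2v_k)}\le e^{-\ell/512}$. A false declaration has probability at most $n_ke^{-v_k/2+\theta}\le2e^{-\theta}$. The support of $S$ has $e^{O(\ell^4)}$ points, so Fano's inequality gives $I\ge H(S)-C$.

Now let $s$ have $j$ non-zero blocks, and take $r=\|s\|^2=j\ell$. Let $A$ be the set of signals that agree with $s$ on the first $j$ blocks. The prior $P_A$ is a mixture of priors with independent blocks. By \eqref{restrict} and the convexity of relative entropy,
$$J(s)\le d(r,s)\le\sum_{k\le j}\ln n_k+\ln\frac\ell{\ell-j+1}+\sum_{k>j}\E[-\ln L_k],\qquad L_k=\frac1{n_k}\sum_{i\le n_k}e^{\sqrt v\,g_i-v/2}.$$
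Here $v=j\ell^2$, and $v\le2h_k-\ell^2/4$ for $k>j$.

Keep in $L_k$ only the terms with $\sqrt v\,g_i\le v+\theta$. The truncated sum has mean at least $1-e^{-\ell/512}$ and variance at most $e^{v/2+\theta}/n_k\le e^{-\theta}$. So the event $\{L_k<1-1/\ell\}$ has probability exponentially small in $\ell$. On this event use Jensen's bound $-\ln L_k\le v/2-\sqrt v\,n_k^{-1}\sum_ig_i$ and the Cauchy--Schwarz inequality. We obtain $\E[-\ln L_k]\le C/\ell$.

Finally, $\E\ln(\ell/(\ell-j+1))\le1$. Therefore $\cJ\le H(S)-\ln\ell+C$, and $I-\cJ\ge\ln\ell-C\ge\frac14\ln I-C$. \qed

\end{document}
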